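# New Hardness Results and a Subexponential Algorithm for Length-Bounded Cut in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length-bounded cut (LBC) problem asks whether deleting $k$ edges of a graph can destroy all $s$–$t$ paths of length at most $L$. Its parameterized complexity in $k$ on planar graphs has been a recurring open question. We prove that it is W[1]-hard, even on undirected planar graphs with unit lengths, through a reduction from Grid Tiling. The same holds for vertex deletion. On the positive side, we give a randomized exact algorithm for edge deletion in undirected planar graphs that runs in time $2^{O(\sqrt k\log^5 n)}$. Under the Exponential Time Hypothesis, the power of $k$ in this exponent is optimal. The algorithm first tabulates a small family of paths from which the shortest path tree can be assembled after any $k$ deletions. It then combines partial solutions along these paths.

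## 1 Introduction

A network can fail its users long before it becomes disconnected. A route that is too slow is often as useless as no route, so a natural measure of robustness is the number of links that must fail before two terminals are far apart. Computing this number is the length-bounded cut problem, which goes back to Adámek and Koubek [1]. It is also the decision version of the most vital edges problem for shortest paths.

The length bound makes the problem NP-hard [3], even in planar graphs [10]. The number $k$ of failures is typically much smaller than the network, and trying all failure sets takes time $n^{O(k)}$. For many cut problems planarity allows a large improvement over such enumeration. We ask how much it allows here.

**Related Work.** Golovach and Thilikos [11] showed that LBC is fixed-parameter tractable in $k+L$, and W[1]-hard in $k$ on general graphs. Fluschnik et al. [10] ruled out polynomial kernels in $k+L$, also for planar graphs. Bazgan et al. [4] studied further parameters and graph classes. Dvořák and Knop [9] proved W[1]-hardness for pathwidth, and Bentert et al. [5] strengthened this result.

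For planar graphs, Kolman [12] gave an $O((L+2)^{3L}n)$ algorithm. His treewidth algorithm also yields time $2^{O(\sqrt n\log n)}$. He asked whether the planar problem is fixed-parameter tractable in the number of deleted edges or vertices. The edge version is Open Problem 3.6 in the survey of Crespelle et al. [7]. To our knowledge, neither hardness in $k$ nor an algorithm with exponent $k^{1-\varepsilon}\operatorname{polylog} n$ was known for planar graphs.

In a related direction, the restoration lemma of Afek et al. [2] splits a shortest path after $k$ failures into at most $k+1$ original shortest paths and $k$ edges. Bodwin and Wang [6] gave trade-offs for such splittings. These results concern one path, whereas we need a bound for a whole tree.

**Our contribution.** Theorem 1 answers the open question: planar LBC is W[1]-hard in $k$. Corollary 1 answers the vertex version. Under the Exponential Time Hypothesis (ETH), the reduction also excludes the running times $f(k)n^{o(\sqrt k)}$ and $2^{k^{1/2-\varepsilon}\operatorname{polylog}n}$.

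Theorem 3 gives an algorithm with running time $2^{O(\sqrt k\log^5 n)}$. It beats enumeration once $k$ exceeds a fixed power of $\log n$, and it matches the lower bound up to a polylogarithmic factor in the exponent. Its basis is a restoration property of planar graphs. After ties are broken, there is one family of quasi-polynomially many paths with the following property. After any $k$ deletions, the shortest path tree splits into $O(k\log n)$ subtrees whose root paths all belong to the family.

## 2 Preliminaries and Problem Definition

Graphs are undirected, $n$ is the number of vertices, and logarithms are binary.

**Definition 1 (LBC).** Given a simple graph $G$, vertices $s,t$ and integers $k,L$, decide whether some set $F$ of at most $k$ edges meets every $s$–$t$ path with at most $L$ edges. In the *vertex version*, $F$ is a set of vertices other than $s$ and $t$.

**Grid Tiling.** We are given integers $\kappa,N\ge2$ and sets $S_{i,j}\subseteq[N]^2$ for $i,j\in[\kappa]$. The task is to choose $(a_{i,j},b_{i,j})\in S_{i,j}$ with $a_{i,j}=a_{i+1,j}$ and $b_{i,j}=b_{i,j+1}$ whenever these are defined. This problem, due to Marx, is W[1]-hard in $\kappa$ and has no $f(\kappa)N^{o(\kappa)}$ algorithm under ETH [8, Chapter 14]. Also under ETH, 3-Coloring on $\kappa$ vertices has no $2^{o(\kappa)}$ algorithm [8].

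The following facts are needed for Section 4.

**Isolation [15].** Give $m$ elements independent uniform weights from $[W]$. A fixed nonempty family of subsets has a unique member of minimum weight with probability at least $1-m/W$.

**Sauer–Shelah Lemma [16].** A family of subsets of a $u$-element set that shatters no set of size $d+1$ has at most $(u+1)^d$ members.

**Treewidth [8].** A planar graph on $r$ vertices has treewidth $O(\sqrt r)$.

## 3 Hardness Results for LBC

### 3.1 Edge deletion

Our construction uses paths with parallel bypasses, tied together by rungs, in the style of [5, 9]. The main task is to let two pieces of information cross in the plane. We carry one horizontally, as the position of a deleted edge, and the other vertically, as a distance from $s$.

**Theorem 1.** *On planar graphs, LBC is W[1]-hard parameterized by $k$. Under ETH it has no algorithm with running time $f(k)n^{o(\sqrt k)}$ for any computable $f$, and none with running time $2^{k^{1/2-\varepsilon}\operatorname{polylog}n}$ for any $\varepsilon>0$.*

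*Proof.* We reduce from Grid Tiling. We first build a plane multigraph $H$ with edge lengths, in which only the edges called *soft* may be deleted. We remove these extra features at the end. Put
$$m=N^2,\qquad J=10\kappa N,\qquad \Lambda=\kappa(m+J),\qquad k=8\kappa^2 .$$

1. **Chains.** For each column $j$, each $\sigma\in\{-1,1\}$ and each $\pi\in\{0,1\}$, create a *reference chain* followed by a *working chain*. Draw these $8\kappa$ chains side by side, column after column. A chain is a path of $\kappa m$ unit-length *links*, with vertices at positions $0,\dots,\kappa m$. Position $0$ is $s$ and position $\kappa m$ is $t$. *Row* $i$ runs from position $(i-1)m$ to position $im$. Its link number $(b-1)N+a$ *represents* $(a,b)\in[N]^2$.

2. **Bypasses.** A link in row $i$ of column $j$ is soft if it represents some $(a,b)\in S_{i,j}$. It then gets a parallel *bypass* of length $1+J+\delta$. On a working chain $(\sigma,\pi)$, pair row $i$ with row $i+1$ for each $i<\kappa$ with $i\equiv\pi \pmod 2$. Set $\delta=3\sigma a$ in the first row of a pair and $\delta=-3\sigma a$ in the second. In all other cases set $\delta=0$.

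3. **Rungs.** Join consecutive chains by edges of length $3N$ at equal positions. Within a column, do this at every inner position. Between columns, do it at the inner positions divisible by $N$.

4. **Ties.** For each pair of rows $i,i+1$ of a working chain, join the chain to its reference chain by unit-length edges at positions $(i-1)m$ and $(i+1)m$. Omit a tie that would be a loop at $s$ or $t$.

5. **Guards.** On the leftmost chain, join the two ends of each row by an edge of length $m+J$.

Draw the bypasses next to their links, the rungs and ties horizontally, and the guards on the far left. This is a plane drawing.

**Lemma 1.** *(I) If the tiling instance has a solution, then deleting some $k$ soft edges makes the $s$–$t$ distance in $H$ at least $\Lambda$. (II) If deleting at most $k$ soft edges achieves this, then the tiling instance has a solution.*

*Proof.* (I) In row $i$ of every chain of column $j$, delete the link that represents $(a_{i,j},b_{i,j})$. Label each vertex with the length of its chain up to that vertex, using the bypasses of deleted links. The values $\delta$ cancel in pairs, so every chain gives $t$ the label $\Lambda$. It suffices to show that the labels across each remaining edge differ by at most its length.

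This is clear for links, bypasses and guards. The two ends of a tie have equal labels. The two ends of a rung are preceded by equally many deleted links. Between columns this holds because $b_{i,j}=b_{i,j+1}$ and the position is divisible by $N$. One end of the rung is on a reference chain, and at the other end the accumulated $\delta$ has absolute value at most $3N$. So the labels differ by at most $3N$.

(II) We make four observations. Whenever we follow a chain, we use the bypasses of its deleted links.

(a) A chain with fewer than $\kappa$ deleted links has length at most $\Lambda-J+3\kappa N<\Lambda$. Hence every chain has exactly $\kappa$ deleted links.

(b) The two ends of a rung are preceded by equally many deleted links. Otherwise, follow the chain with fewer of them up to the rung, cross, and follow the other chain to $t$. This path has length at most $\Lambda-J+6\kappa N+3N<\Lambda$.

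(c) The leftmost chain has a deleted link in every row. Otherwise, an intact row and the guards of the other rows form a path of length $\Lambda-J$. By (a) and (b), every chain therefore has exactly one deleted link in each row. By (b), all chains of column $j$ delete the link of the same pair $(a_{i,j},b_{i,j})\in S_{i,j}$ in row $i$, and $b_{i,j}=b_{i,j+1}$.

(d) Suppose $a_{i,j}\ne a_{i+1,j}$. Take the working chain of column $j$ that pairs rows $i,i+1$ and has $\sigma(a_{i,j}-a_{i+1,j})<0$. Follow its reference chain, but use the ties to traverse these two rows on the working chain. This path has length at most $\Lambda+2-3<\Lambda$, a contradiction.

By (c) and (d), the chosen pairs solve the tiling instance. ∎

Now replace each soft edge by a path with two edges. Replace every other edge, of length $\ell$, by $k+1$ internally disjoint paths with $2\ell$ edges each. Set $L=2\Lambda-1$. The resulting graph is simple and planar, and its size is polynomial in $\kappa$ and $N$. Any $k$ deletions leave one of the $k+1$ paths intact, so by Lemma 1 the instance is equivalent to the tiling instance. Since $k=8\kappa^2$, the first two claims follow.

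For the last claim, encode 3-Coloring of a graph on $[\kappa]$ with $N=3$. Let $S_{i,i}$ contain the equal pairs. For $i\ne j$, let $S_{i,j}$ contain the unequal pairs if $ij$ is an edge, and all pairs otherwise. Then $n=\kappa^{O(1)}$, and the stated running time would be $2^{o(\kappa)}$. ∎

### 3.2 Vertex deletion

**Corollary 1.** *Theorem 1 also holds for the vertex version.*

*Proof.* Start from $H$. Replace each edge that is not soft by a bundle of $k+1$ parallel *wires*. Replace each soft edge by a *bottleneck* vertex joined to each of its two ends by such a bundle. Replace each vertex of $H$ other than $s,t$ by a *web*. A web consists of $k+1$ concentric cycles and, for each incident wire, a radial path that continues the wire across all the cycles.

Let $\Gamma$ exceed the total number of web edges. Subdivide the wires at bottlenecks into $\Gamma$ edges, and the wires of any other edge, of length $\ell$, into $2\Gamma\ell$ edges. Set $L=2\Gamma\Lambda-1$.

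Deleting the bottlenecks of a solution for $H$ leaves distance at least $2\Gamma\Lambda$. Conversely, any $k$ vertex deletions spare a cycle in every web. They also spare, in every bundle, the interior of some wire together with its radial paths. So a path of length at most $\Lambda-1$ in $H$ whose bottlenecks survive yields a path of length at most $2\Gamma(\Lambda-1)+\Gamma\le L$. ∎

## 4 Algorithm for LBC on Planar Graphs

We may assume $n\ge4$, $L<n$ and $1\le k\le3n$. Give the edges length $\ell(e)=1$, and add edges of length $n$ to make $G$ a plane triangulation. The added edges lie on no path of length at most $L$. Choose independent uniform $r(e)\in[n^4]$ and set
$$w(e)=n^6\ell(e)+r(e),\qquad \tau^*=(L+1)n^6-1 .$$
A path has length at most $L$ exactly when its weight is at most $\tau^*$. From now on, distances and shortest paths refer to $w$.

Call $F$ *$\tau$-generic* if $|F|\le k$ and every vertex within distance $\tau$ of $s$ in $G-F$ has a unique shortest path from $s$. These paths form a tree $T(F,\tau)$. A *descending* path in this tree is one directed away from $s$. By isolation, any fixed $F$ of size at most $k$ is $\tau^*$-generic with probability at least $1-3n^2/n^4>3/4$.

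**Definition 2.** Let $\mathcal P$ be a family of directed paths. A path is *basic* if it is a subpath of a member of $\mathcal P$, or the unique shortest path between its ends in $G$. It is *cheap* if its vertex sequence splits into at most $b$ basic paths, and *expensive* otherwise.

Here $b=O(\log^2n)$ is fixed in Lemma 5, together with a number $R=O(k\log n)$. Single vertices are basic, and subpaths of cheap paths are cheap.

### Algorithm structure

**Central idea.** Suppose $T(F,\tau)$ has no $R$ vertex-disjoint expensive descending paths. Then it splits into $O(R)$ subtrees whose root paths are easy to guess. Planarity gives separators made of $O(\sqrt R)$ such paths, along which we can run a dynamic program. Guessing separators made of shortest paths is a known technique, used for example by Marx and Pilipczuk [14]. The difficulty here is that the shortest paths depend on the unknown set $F$.

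**Building the family.** We raise $\tau$ one unit at a time and maintain the following invariant.

> $\mathrm{Inv}(\tau)$: for every $\tau$-generic $F$, the tree $T(F,\tau)$ has no $R$ vertex-disjoint expensive descending paths.

Given $\mathrm{Inv}(\tau-1)$, the dynamic program can itself search for a counterexample to $\mathrm{Inv}(\tau)$. Each counterexample supplies a new path for $\mathcal P$.

**Algorithm 1: SolveLBC**

1. Set $\mathcal P\leftarrow\emptyset$.
2. For $\tau=1,\dots,\tau^*$: while Lemma 6 finds a counterexample to $\mathrm{Inv}(\tau)$, add to $\mathcal P$ the path given by Lemma 5.
3. Use Lemma 6 to search for a $\tau^*$-generic $F$ with $t\notin T(F,\tau^*)$. Answer YES exactly when one is found.

### 4.1 Correctness and time complexity of SolveLBC

**Proof outline.** We show that a shortest path with many parallel neighbors, and few deleted edges among them, has few possible routes. Lemma 2 finds such a path, which we call sparse. Lemmas 3 and 4 use a weighted crossing number to show that two sparse paths cannot merge often at equal distances from $s$. Theorem 2 turns this into a bound on the number of routes. (VC-dimension has been used to count distance patterns in planar graphs without failures [13].) Lemma 5 extracts a new route from every counterexample, and Lemma 6 is the dynamic program. Theorem 3 combines these steps.

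**Configurations.** Fix $F$, and let $y(v)\in\mathbb N\cup\{\infty\}$ be the distance from $s$ to $v$ in $G-F$. A *slab* is given by the following data:

- integers $a$ and $\rho\ge1$ such that $\alpha=a-4\rho\ge0$ and $\beta=a+5\rho\le\tau^*$;
- a component $C$ of $G[\{y>\alpha\}]$;
- a component $D\subseteq C$ of $G[\{y>\beta\}]$.

Its *band* is $B=\{v\in C:y(v)\le\beta\}$. A vertex is *special* if it lies in $B$ and is an end of an edge of $F$.

A *strand* is a subpath of a unique shortest path from $s$ in $G-F$ that starts in $\{y\le\alpha\}$, ends in $D$, and has its interior in $B$. Its *core* is the subpath on the vertices with $a\le y<a+\rho$. A *configuration* is a slab together with $M\ge8$ vertex-disjoint strands.

The set $V\setminus C$ is connected in $G$. Indeed, $\{y\le\alpha\}$ is connected through shortest paths, and every other component of $G[\{y>\alpha\}]$ is adjacent to it. Contract $V\setminus C$ and $D$ to two poles. The strands become internally disjoint paths between the poles, so they have a cyclic order.

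Number them $P_j$, $j\in\mathbb Z_M$, with $P_{j+1}$ to the right of $P_j$. For $0<l-i<M$, let $\Sigma(i,l)$ be the closed disc bounded by $P_i$ and $P_l$ that lies to the right of $P_i$. Let $Z_r(j)$ be the set of special vertices in $\Sigma(j-r,j+r)$ if $2r<M$, and the set of all special vertices otherwise. The strand $P_j$ is *sparse* if $|Z_r(j)|<r/4$ for every integer $r\ge1$.

**Lemma 2.** *A configuration with $d$ special vertices and $M>36d$ has a sparse strand.*

*Proof.* Suppose that each $j$ has a radius $r_j$ with $|Z_{r_j}(j)|\ge r_j/4$. Then $2r_j<M$, since otherwise $d\ge M/8$. We use the Vitali covering argument. Greedily choose disjoint cyclic intervals $[j-r_j,j+r_j]$ in order of decreasing radius. The chosen intervals, tripled in length, cover $\mathbb Z_M$, and their sets $Z_{r_j}(j)$ are disjoint. Summing over them gives $M\le\sum3(2r_j+1)\le9\sum r_j\le36d$, a contradiction. ∎

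**Weighted crossings.** Let $\psi$ equal $1$ on $[a,a+\rho]$, equal $0$ outside $(a-\rho,a+2\rho)$, and be linear on the two remaining intervals. Put $\Psi(v)=\psi(y(v))$ for $v\in B$, and $\Psi(v)=0$ otherwise.

Across an edge $e\notin F$, the value of $y$ changes by at most $w(e)$. Also, a neighbor of $B$ with $\alpha<y\le\beta$ belongs to $B$. This gives two observations.

(a) If $uv\notin F$, then $|\Psi(u)-\Psi(v)|\le\min\{1,w(uv)/\rho\}$.

(b) A path of weight at most $3\rho$ that starts at a vertex with $\Psi>0$ and contains no special vertex avoids $F$. Indeed, it stays in $B$ until it uses an edge of $F$, and the first such edge would start at a special vertex.

Now take two configurations $\mathcal C,\mathcal C'$ with the same $a,\rho,M$, possibly for different sets $F,F'$. Primes refer to $\mathcal C'$. Define
$$\omega=\Psi\Psi',\qquad I(v)=\begin{cases}1&\text{if }y(v)>y'(v),\\0&\text{otherwise,}\end{cases}\qquad g=I\omega .$$

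Let $v$ be an inner vertex of two directed paths $P$ and $Q$. Give an edge at $v$ the *side* $+1$, $-1$ or $0$ according to whether it lies to the right of $P$, to its left, or on it. Let $\chi_{P,Q}(v)$ be half the side of the edge by which $Q$ leaves $v$, minus half the side of the edge by which it enters. Set $\chi_{P,Q}=0$ at all other vertices.

Thus a proper crossing counts $\pm1$ and a touching counts $0$. A vertex where the paths share one edge counts $\pm\frac12$, and one where they share both counts $0$. In each case exchanging the paths reverses the sign, so $\chi_{Q,P}=-\chi_{P,Q}$. Define
$$\Phi(i,j)=\sum_v g(v)\,\chi_{P_i,P'_j}(v).$$

**Lemma 3.**

*(I) Let $0<l-i<M$. If $P'_j$ avoids the special vertices of $\mathcal C$ in $\Sigma(i,l)$, then $\Phi(i,j)\ge\Phi(l,j)-10$.*

*(II) Let $0<l-j<M$. If $P_i$ avoids the special vertices of $\mathcal C'$ in $\Sigma'(j,l)$, then $\Phi(i,j)\ge\Phi(i,l)-10$.*

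*(III) If $P_i$ avoids all special vertices of $\mathcal C'$ and $P'_j$ avoids all those of $\mathcal C$, then $|\Phi(i,j)|\le1$.*

*Proof.* (I) Let $h(e)=\frac12$ for the edges of $P_i$ and $P_l$. Let $h(e)=1$ for the other edges in $\Sigma(i,l)$ that have an end in $B$, and $h(e)=0$ otherwise. If $P'_j$ enters $v\in B$ by $e$ and leaves it by $e^+$, then
$$\chi_{P_i,P'_j}(v)-\chi_{P_l,P'_j}(v)=h(e^+)-h(e).$$
The function $g$ vanishes outside $B$ and at the ends of $P'_j$. Summation by parts over the directed edges of $P'_j$ therefore gives
$$\Phi(i,j)-\Phi(l,j)=\sum_{uv}h(uv)\bigl(I(u)-I(v)\bigr)\omega(v)+\sum_{uv}h(uv)\,I(u)\bigl(\omega(u)-\omega(v)\bigr).\tag{1}$$

Only edges with $h>0$ and with $\omega>0$ at some end contribute. That end lies in $B$ and in $\Sigma(i,l)$, so it is not special and $uv\notin F$. Then $y(v)\le y(u)+w(uv)$, while $y'(v)=y'(u)+w(uv)$. Hence $I(u)\ge I(v)$, and every term of the first sum is nonnegative.

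A contributing edge lies outside both $F$ and $F'$. By (a), $|\omega(u)-\omega(v)|\le2\min\{1,w(uv)/\rho\}$. The edge has an end with $y'\in(a-\rho,a+2\rho)$. At most two edges of $P'_j$ have exactly one such end, and those with two have total weight at most $3\rho$. So the second sum has absolute value at most $2(2+3)=10$.

(II) Exchange the roles of the configurations, keeping $g$ unchanged. Since $\chi$ is antisymmetric, the same calculation expresses $\Phi(i,l)-\Phi(i,j)$ as two sums over the edges of $P_i$. Along a contributing edge $y-y'$ now cannot decrease, so the first sum is nonpositive. The second is again at most $10$.

(III) Let $u$ and $v$ be the first and last vertices of $P_i$ that lie on $P'_j$ and have $g>0$. If there are none, then $\Phi(i,j)=0$. The subpaths of both strands between $u$ and $v$ have weight less than $3\rho$. By (b), both avoid $F\cup F'$. One is the unique shortest $u$–$v$ path in $G-F$, and the other is the unique one in $G-F'$, so they coincide. Only $u$ and $v$ contribute to $\Phi(i,j)$, and together they contribute at most $1$ in absolute value. ∎

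Call $z$ a *merge vertex* if it lies on the cores of $P_0$ and $P'_0$, satisfies $y(z)=y'(z)$, and has different predecessors on the two strands.

**Lemma 4.** *If $P_0$ and $P'_0$ are sparse, then there are at most $40\log M$ merge vertices.*

*Proof.* Let $q$ be their number. Since $P_0$ is sparse, $\Sigma(-1,1)$ contains no special vertex. Let $z$ be a merge vertex and $u$ its predecessor on $P'_0$. Then $uz\notin F$. The shortest path to $z$ in $G-F$ is unique and does not end with $uz$, so
$$y(u)>y(z)-w(uz)=y'(u).$$
Thus $I(u)=1$, $I(z)=0$ and $\omega(z)=1$. Moreover $h(uz)=1$ for the disc $\Sigma(-1,1)$. Each merge vertex therefore contributes $1$ to the first sum in (1), and
$$\Phi(-1,0)-\Phi(1,0)\ge q-10.\tag{2}$$

We bound the left side by moving outwards in the two configurations alternately. Let $K=\lfloor\log M\rfloor-2$. For $0\le r\le K$, the set $Z'_{2^{r+2}}(0)$ has fewer than $2^r$ vertices. The strands are disjoint, so some $i_r\in[2^r,2^{r+1})$ has $P_{i_r}$ avoiding this set. Likewise, choose $j_r\in[2^r,2^{r+1})$ with $P'_{j_r}$ avoiding $Z_{2^{r+2}}(0)$. Note that $i_0=j_0=1$. Consider the sequence
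$$(1,0),\ (i_0,j_0),\ (i_1,j_0),\ (i_1,j_1),\ (i_2,j_1),\ \dots,\ (i_K,j_K).$$

Lemma 3 applies to each of its $2K+1$ steps:

- Part (II) applies to the first step, because $Z'_4(0)$ is empty.
- Part (I) applies from $(i_r,j_r)$ to $(i_{r+1},j_r)$, because $i_{r+1}<2^{r+2}$.
- Part (II) applies from $(i_{r+1},j_r)$ to $(i_{r+1},j_{r+1})$, because $j_{r+1}<2^{r+3}$.

Since $2^{K+3}>M$, part (III) applies to the last pair. Hence $\Phi(1,0)\ge-1-10(2K+1)$.

The same argument with negative indices gives $\Phi(-1,0)\le1+10(2K+1)$. By (2), $q\le40K+32\le40\log M$. ∎

**Theorem 2.** *Let $\mathcal S$ be the set of cores of sparse strands, over all sets $F$ and all configurations. Then $|\mathcal S|\le2^{O(\log^2n)}$.*

*Proof.* There are $n^{O(1)}$ choices of $(a,\rho,M)$. Fix one. Represent a core by the set of pairs $(v,y(v))$ over its vertices. This set determines the core, and the ground set has size $n^{O(1)}$.

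Suppose these sets shatter $e_1,\dots,e_{2q+1}$, listed by increasing second coordinate. Take one core that contains all of them and another that contains exactly those of odd index. Number the strands of their configurations so that these are the cores of $P_0$ and $P'_0$.

For each $i\in[q]$, trace both cores backwards from $e_{2i+1}$. As long as they agree, $y=y'$. They must separate before reaching $e_{2i}$, since the second core does not contain that pair. This gives $q$ distinct merge vertices, so $q\le40\log n$ by Lemma 4. The Sauer–Shelah lemma completes the proof. ∎

**Lemma 5.** *There are $b=O(\log^2n)$ and $R=O(k\log n)$ with the following property. Given $\tau\le\tau^*$, a $\tau$-generic $F$, and $R$ vertex-disjoint expensive descending paths in $T(F,\tau)$, we can find a member of $\mathcal S$ that is not basic, in time polynomial in $n$ and $|\mathcal P|$.*

*Proof.* Let $Z$ be the set of ends of the edges of $F$. Call a slab *balanced* if $\rho$ is a power of two, $\rho$ divides $a$, and $|Z\cap D|>|Z\cap C|/2$. Given $a$, $\rho$ and $C$, at most one choice of $D$ is balanced. For fixed $\rho$, a vertex has $\alpha<y\le\beta$ for at most nine multiples $a$ of $\rho$, and it then determines $C$. So the numbers of special vertices of all balanced slabs sum to at most $18k(1+\log\tau^*)$. Let $R$ be the least integer exceeding $36$ times this bound.

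Consider a descending path $P$ from level $y_0$ to level $y_1$. For an integer $\lambda\in[y_0,y_1)$, let $C_\lambda$ be the component of $G[\{y>\lambda\}]$ that contains the last vertex of $P$. It contains all vertices of $P$ above level $\lambda$, and $|Z\cap C_\lambda|$ is nonincreasing in $\lambda$. Split the integers of $[y_0,y_1)$ into $O(\log n)$ intervals, on each of which $|Z\cap C_\lambda|$ is zero or stays in one range $[2^i,2^{i+1})$.

In each interval, take the inclusion-maximal dyadic windows $[a,a+\rho)$ for which $a-4\rho$ and $a+5\rho$ both lie in the interval. They are disjoint and cover all but at most nine levels of the interval. There are $O(1)$ windows of each size, because a maximal window lies within $O(\rho)$ of an end of the interval.

This splits $P$ into $O(\log^2n)$ pieces, and we let $b$ be this bound. Each piece is a single vertex or the core of a strand contained in $P$, for the slab with $C=C_\alpha$ and $D=C_\beta$. That slab is balanced or has no special vertex.

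If the slab has no special vertex, the piece is basic. Indeed, by (b), every path in $G$ with the same ends and no greater weight avoids $F$, and so equals the piece. Hence every expensive path contains a strand of a balanced slab that has a special vertex, and the core of this strand is not basic.

Assign each of the $R$ paths to one such slab. By the choice of $R$, some slab with $d\ge1$ special vertices receives more than $36d$ strands. They form a configuration, and Lemma 2 gives a sparse strand among them. Its core is the required path. All these steps take polynomial time. ∎

The dynamic program uses the view of a length-bounded cut as a distance labeling [12].

**Lemma 6.** *Let $1\le\tau\le\tau^*$, and suppose that $\mathcal P\subseteq\mathcal S$ and $\mathrm{Inv}(\tau-1)$ holds. In time $2^{O(\sqrt k\log^5n)}$ we can solve either of the following tasks.*

*(I) Find a $\tau$-generic $F$ and $R$ vertex-disjoint expensive descending paths in $T(F,\tau)$, if they exist.*

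*(II) Find a $\tau$-generic $F$ with $t\notin T(F,\tau)$, if one exists.*

*Proof.* By Theorem 2, the number of cheap paths is at most $(n^2(|\mathcal P|+2))^b=2^{O(\log^4n)}$, and we can list them. Let $\mathcal N$ be the set of expensive paths that become cheap when their last vertex is removed. Every expensive path has a prefix in $\mathcal N$, so in (I) we may look for members of $\mathcal N$.

*Labelings.* Give each vertex $v$ a value $x(v)\in\{0,\dots,\tau\}\cup\{\infty\}$, possibly a neighbor as its *parent*, and possibly a *mark* from $\mathcal N$. We impose these conditions on vertices and edges.

1. We have $x(s)=0$. Exactly the vertices other than $s$ with finite value have a parent. If $u$ is the parent of $v$, then $x(v)=x(u)+w(uv)$.
2. A vertex marked $Q$ lies on $Q$. If $uv$ is a directed edge of $Q$ and one of its ends is marked $Q$, then both are, and $u$ is the parent of $v$.

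An edge that is not a parent edge is *violated* if, for one ordering $u,v$ of its ends, $x(u)+w(uv)\le\min\{x(v),\tau\}$. We require at most $k$ violated edges. In (I) we require exactly $R$ vertices that are the first vertex of their mark. In (II) we require $x(t)=\infty$ and no marks.

Given such a labeling, let $F$ be its set of violated edges. By induction along the path, any path in $G-F$ from $s$ to $v$ of weight at most $\tau$ has weight at least $x(v)$. Equality holds only for the path of parent edges. Thus $F$ is $\tau$-generic, the parent edges form $T(F,\tau)$, and the marks are disjoint descending paths.

Conversely, a solution $F$ of either task gives a labeling by distances and tree parents, whose violated edges all lie in $F$. It remains to find a valid labeling.

*A forest with few root paths.* Fix a solution and its labeling. By $\mathrm{Inv}(\tau-1)$, fewer than $R$ vertices meet all expensive descending paths of $T(F,\tau-1)$. To see this, repeatedly take such a path with deepest first vertex, select that vertex, and discard the paths containing it. The paths taken are disjoint.

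Declare the selected vertices, the first vertices of the marks, and $s$ to be *roots*. Remove their parent edges from $T(F,\tau)$. Attach each vertex of value $\infty$ to its parent in a fixed spanning tree $T_0$ of $G$ rooted at $s$. We obtain a spanning forest with $c\le2R$ trees.

A *root path* leads from a root to a vertex of its tree. It consists of a part with finite values, followed by a subpath of $T_0$. The finite part, without its first and last vertices, lies in $T(F,\tau-1)$ and avoids the roots, so it is cheap or empty. The marked vertices of a root path form a prefix and carry the mark of the root. So the path and the label of its root determine all labels on it. All labeled root paths therefore come from a list $\mathcal L$ of size $2^{O(\log^4n)}$, which we can compute without knowing $F$.

*Separators.* Let $G^\circ$ be the dual of $G$ without the duals of the forest edges. It is connected and planar, with maximum degree at most three. By Euler's formula its cycle space has dimension $c-1$. Repeatedly deleting leaves and suppressing vertices of degree two leaves $O(R)$ vertices, so $G^\circ$ has treewidth $O(\sqrt R)$.

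Take a nice tree decomposition of $G^\circ$ of this width with an empty root bag. For each node, consider the set $X$ of faces forgotten at or below it. These sets build the set of all faces from single faces by disjoint unions. All neighbors of $X$ in $G^\circ$ lie in the node's bag, so $O(\sqrt R)$ edges of $G^\circ$ leave $X$.

Let $\partial X$ be the set of edges of $G$ with a face of $X$ on exactly one side. It has even degree at every vertex and contains $O(\sqrt R)$ non-forest edges. It equals the sum modulo two of these edges and the root paths to their ends. Indeed, the difference is a subforest whose odd-degree vertices are all roots, and each tree has only one root, so the difference is empty.

Thus $O(\sqrt R)$ edges and $O(\sqrt R)$ members of $\mathcal L$ determine $\partial X$ and the labels of its vertices. One more bit determines $X$.

*The table.* Assign every vertex and edge of $G$ to one incident face. A *state* consists of a face set $X$, labels on the vertices of $\partial X$, and two counters. The counters record the violated edges and the first vertices of marks that are assigned to $X$. A state is *feasible* if its labels extend to all vertices incident with $X$, respecting the counters and the conditions on the vertices and edges assigned to $X$.

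List all states that have a description of the above form, together with all states of single faces. Their number is
$$(n|\mathcal L|)^{O(\sqrt R)}=2^{O(\sqrt k\log^5n)}.$$
Test the single-face states directly. In order of increasing $|X|$, accept a listed state if it is the disjoint union of two accepted states, with agreeing labels and with counters that add up.

A vertex incident with two disjoint face sets lies on the boundary of both. Hence every accepted state is feasible. Conversely, if a solution exists, all states of its decomposition above are listed and accepted. So a solution exists exactly when a state for the set of all faces is accepted with the required counters. Pointers recover the labeling, and the time is polynomial in the number of states. ∎

**Theorem 3.** *Algorithm 1 solves LBC on planar graphs in time $2^{O(\sqrt k\log^5n)}$. It always rejects a NO instance, and it accepts a YES instance with probability at least $3/4$.*

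*Proof.* The invariant $\mathrm{Inv}(0)$ is trivial, and enlarging $\mathcal P$ preserves every invariant already established. By induction, Lemma 6 applies at each call, and $\mathrm{Inv}(\tau)$ holds when the loop for $\tau$ ends.

Every counterexample adds to $\mathcal P$ a member of $\mathcal S$ that was not basic, and hence was not in $\mathcal P$. So there are at most $|\mathcal S|+\tau^*+1=2^{O(\log^2n)}$ calls to Lemma 6. This gives the running time.

A set $F$ found in the last step meets every $s$–$t$ path of length at most $L$, so its original edges solve the instance. Conversely, a fixed solution is $\tau^*$-generic with probability at least $3/4$. In that case the last step succeeds. ∎

## 5 Conclusion

We showed that length-bounded cut is W[1]-hard in the cut size on planar graphs, for both edge and vertex deletion. For edge deletion we gave an algorithm with running time $2^{O(\sqrt k\log^5n)}$. Under the randomized form of ETH, the power of $k$ cannot be lowered.

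The two bounds still differ by a polylogarithmic factor in the exponent, and we leave open whether time $f(k)n^{O(\sqrt k)}$ is possible. Our algorithm is randomized only in its tie-breaking, and a deterministic version would be of interest. The method does not extend directly to directed graphs, since observations (a) and (b) of Section 4.1 need distances to change slowly in both directions along an edge.
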